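\documentclass[final,3p,times,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\begin{frontmatter}

\title{Communication-optimal distributed-memory algorithms for solving the time-dependent dipolar Gross-Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present algorithms that remove the transposes of three-dimensional arrays from the MPI solvers of Lon\v{c}ar et al.\ for the dipolar Gross-Pitaevskii equation, and we determine how much communication spectral accuracy requires. In those solvers, a process holding $n$ grid planes sends about $2n$ planes for each evaluation of the dipolar term. Our first algorithm sends fewer than $4r$ planes, independently of $n$ and of the number of processes. With $r=4$, its normalized Fourier multiplier is correct to $2.5\times10^{-11}$ on all wavelengths of at least four grid spacings. The second algorithm reaches accuracy $e^{-L}$ on thick slabs by sending $(\gamma+o(1))L$ planes, where $\gamma$ is an explicit integral of the Fourier decay profile of the density. For analytic densities $\gamma=8G/\pi^3$, with $G$ Catalan's constant, or 0.54 planes per decimal digit. We prove that no protocol achieves a smaller constant, even if it is nonlinear and uses many rounds. On the benchmark grid of the earlier work, the data sent per real-time step decrease by a factor of about 28 on 4 processes and 3.5 on 32 processes. These figures are counts of transmitted numbers, not timings.
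\end{abstract}
\end{frontmatter}

\noindent{\bf New version algorithm summary}

\medskip\noindent
{\em Program files:} None. This paper contains algorithms and proofs only.\\
{\em Computer:} Any distributed-memory system.\\
{\em Number of processors used:} Any number $P\ge2$ that divides the grid sizes $N_x$ and $N_y$.\\
{\em Journal reference of previous version:} Lon\v{c}ar et al.\ \cite{loncar}, based on the serial programs of Ref.~\cite{kumar}.\\
{\em Does the new version supersede the previous version?:} It replaces the communication scheme of the three-dimensional MPI programs. The data layout and the time discretization are kept.

\medskip\noindent
{\em Nature of problem:}
A dipolar Bose-Einstein condensate is described by the Gross-Pitaevskii (GP) equation
\[
i\partial_t\psi=\left[-\tfrac12\nabla^2+V_{\rm trap}+g|\psi|^2+g_{\rm dd}D|\psi|^2\right]\psi ,
\]
where $D$ has the Fourier multiplier $V(\mathbf k)=\frac{4\pi}{3}(3k_z^2/k^2-1)$. Each process stores a slab of $n=N_x/P$ planes perpendicular to the $x$ axis. Since $D$ has infinite range, every slab affects every other one in each time step.

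\medskip\noindent
{\em Solution method:}
The density is Fourier transformed in $y$ and $z$ only, which is local. In the multiplier, $k_x^2$ is replaced by a rational interpolant. The dipolar term then becomes a sum of first-order recurrences along $x$, and only their values at the slab faces are exchanged. The Crank-Nicolson sweep along $x$ is done exactly by the partition method.

\medskip\noindent
{\em Reasons for the new version:}
The programs of Ref.~\cite{loncar} transpose the data whenever the whole $x$ dimension is needed. Their authors identify this as the overhead that lowers the scaling efficiency and prevents any speedup on fewer than four nodes.

Several remedies are known. Partition methods avoid full transposes for second-order finite differences \cite{wang,diez}. They extend to compact schemes of higher order \cite{lele,bernier,song}. Low-communication fast Fourier transforms (FFT) reduce the number of global redistributions, but still move the array at least once \cite{edelman,paco}. A recent sliced FFT solver uses only halo exchanges, but needs a kernel of finite range \cite{sliced}. Multipole, multigrid and kernel-splitting methods handle long-range kernels, and in parallel such hierarchical methods exchange data in proportion to the subdomain surface \cite{yokota,gholami,dmk}.

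Surface-proportional communication is therefore not new in itself. What was not known, to our knowledge, is how many numbers per surface point are needed to retain the accuracy of the FFT. We find this number to leading order, by an algorithm and a matching lower bound. The lower bound applies to any of the above methods when it is used for this task in the slab layout.

\medskip\noindent
{\em Summary of revisions:}

\medskip\noindent
{\bf Setting and main result:}
Let $h_x,h_y,h_z$ be the grid spacings and $N=N_x$. Communication is measured in \emph{planes} of $N_yN_z$ real numbers. Norms are Euclidean and discrete Fourier transforms are unitary. Put
\[
\theta=h_xk_x\in[-\pi,\pi],\quad a=h_x\sqrt{k_y^2+k_z^2},\quad b=h_x|k_z|,\quad s=\sin^2\frac\theta2,\quad v=\cos\frac\theta2 .
\]
On the periodic grid $D=4\pi(K-\frac13)$, where $K$ has the multiplier $b^2/(\theta^2+a^2)$, taken to be zero when $b=0$. The spherical cutoff used in the three-dimensional programs is added later. In the real trigonometric basis in $y$ and $z$, the operator $K$ splits into $N_yN_z$ real circulant matrices acting along $x$, one for each \emph{transverse mode}.

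A \emph{protocol} is a fixed finite schedule of messages. Each process starts with the density $\rho$ on its slab and ends with an output on the same slab. Every number it sends is a continuous function of its slab and of the numbers it has received. Continuity is the usual way to forbid packing several reals into one \cite{abelson}. Local work and the number of rounds are unrestricted.

A \emph{profile} is an even, concave, Lipschitz function $\varphi$ on $[-\pi,\pi]$ with $\varphi(0)=1$ and $\varphi(\pm\pi)=0$. Given $L>0$, we call a protocol \emph{accurate} if, for every real $\rho$,
\begin{equation}\label{acc}
\|\text{output}-K\rho\|\le2\|\rho\|_L,\qquad \|\rho\|_L=\|e^{-L\varphi(\theta)}\hat\rho\| .
\end{equation}
Thus a density with $\|e^{L(1-\varphi)}\hat\rho\|\le1$, whose spectrum has fallen to $e^{-L}$ at the Nyquist frequency, is treated with error at most $2e^{-L}$. This is the level at which the grid itself truncates the spectrum. The profile $\varphi=1-|\theta|/\pi$ describes decay like $e^{-d|k_x|}$, that is, analyticity in a strip, with $L=\pi d/h_x$. The profile $\varphi=1-\theta^2/\pi^2$ describes Gaussian decay. Define
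\begin{equation}\label{gamma}
\gamma[\varphi]=\frac1{2\pi^2}\int_{-\pi}^{\pi}\frac{\varphi(\theta)}{\cos(\theta/2)}\,d\theta .
\end{equation}

\begin{theorem}\label{main}
Fix a profile $\varphi$ and the ratios $h_x:h_y:h_z$. Let $L$, $n/L$ and $N_z$ tend to infinity. The following statements hold uniformly in $P\ge2$ and $N_y$.

(a) There is an accurate linear protocol with two rounds in which each process sends at most $(\gamma[\varphi]+o(1))L$ planes. Apart from local two-dimensional FFTs, it uses $O(L)$ operations per grid point.

(b) In every accurate protocol, every process sends at least $(\gamma[\varphi]-o(1))L$ planes.
\end{theorem}

The integrals $\int_0^{\pi/2}t/\sin t\,dt=2G$ and $\int_0^{\pi/2}t^2/\sin t\,dt=2\pi G-\frac72\zeta(3)$ give
\[
\gamma=\frac{8G}{\pi^3}\approx0.236\quad\text{(analytic)},\qquad
\gamma=\frac{28\,\zeta(3)}{\pi^4}\approx0.346\quad\text{(Gaussian)}.
\]

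Both parts of the proof use the expansion $\varphi=\sum_lc_l\cos(l\theta/2)$, where $l$ runs over the positive odd integers and $c_l=\pi^{-1}\int_{-\pi}^\pi\varphi\cos(l\theta/2)\,d\theta=O(l^{-2})$. For a profile, and also for a smooth even function with compact support in $(-\pi,\pi)$,
\begin{equation}\label{abel}
\sum_l(-1)^{(l-1)/2}c_l=\pi\gamma[\varphi].
\end{equation}
This follows by Abel summation. Indeed,
\[
\sum_l(-1)^{(l-1)/2}\varrho^l\cos\frac{l\theta}2=\frac{\varrho(1+\varrho^2)v}{(1-\varrho^2)^2+4\varrho^2v^2}
\]
is at most $1/v$ for $\frac12\le\varrho<1$, and it tends to $1/(2v)$ as $\varrho\to1$.

\medskip\noindent
{\bf Rational wavenumber:}
The function $f(s)=\theta^2/s=4\arcsin^2(\sqrt s)/s$ is analytic off $[1,\infty)$, bounded near $s=1$, and vanishes at infinity. On the upper side of the cut $\theta=\pi+it$ and $s=\cosh^2(t/2)$. Cauchy's formula gives
\begin{equation}\label{markov}
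f(s)=\int\frac{d\mu(u)}{u-s},\qquad u=\cosh^2\frac t2,\quad d\mu=2t\tanh\frac t2\,dt,\quad t>0 .
\end{equation}
So $f$ is a Markov function. The next lemma is the pointwise form of an estimate of Beckermann, Bisch and Luce \cite[proof of Theorem 2.1]{bbl}. We include the proof because we also allow a node at the endpoint.

\begin{lemma}\label{interp}
Let $\mu$ be a positive measure with infinite support in $[1,A]$, where $1<A\le\infty$ and $\int d\mu/(u-1)<\infty$. Let $f(s)=\int d\mu/(u-s)$. Take nodes $s_1,\dots,s_{2r}\in[0,1]$, at most one of them equal to $1$, and put
\[
y(s)=\sqrt{\frac{1-s}{1-s/A}},\qquad B(s)=\prod_{i=1}^{2r}\frac{y(s_i)-y(s)}{y(s_i)+y(s)} .
\]
There is a function $R(s)=\sum_{j=1}^rw_j/(u_j-s)$, with $w_j>0$ and distinct $u_j$ interior to the convex hull of the support, such that $R(s_i)=f(s_i)$. For $0\le s<1$, the ratio $R/f$ lies between $1$ and $\big(\frac{1-B}{1+B}\big)^2$.
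\end{lemma}

\begin{proof}
Let $\omega(u)=\prod_i(u-s_i)$. The positive measure $d\mu/\omega$ has finite moments up to degree $2r-1$. Let $u_j$ and $w_j/\omega(u_j)$ be the nodes and weights of its $r$-point Gauss rule, and let $q(u)=\prod_j(u-u_j)$. Apply the rule to $[\omega(u)-\omega(s)q(u)^2/q(s)^2]/(u-s)$, a polynomial in $u$ of degree at most $2r-1$. This gives $R(s_i)=f(s_i)$ and, for $s<1$,
\[
f(s)-R(s)=\omega(s)\,\mathcal E(q),\qquad
\mathcal E(p)=\int\frac{p(u)^2}{p(s)^2\,\omega(u)}\,\frac{d\mu(u)}{u-s}.
\]
If $\deg p\le r$ and $p(s)\ne0$, then $p(u)/p(s)-q(u)/q(s)$ is $u-s$ times a polynomial of degree less than $r$. That polynomial is orthogonal to $q$, so $\mathcal E(q)\le\mathcal E(p)$.

Let $H(y)=\prod_i(y(s_i)+y)$, and choose the polynomial
\[
p(u)=\tfrac12(1-u/A)^r\,[H(y(u))+H(-y(u))].
\]
One has $(1-u/A)^{2r}H(y(u))H(-y(u))=c\,\omega(u)$ with a constant $c>0$. For $1<u<A$ the number $y(u)$ is imaginary, so $p(u)^2\le c\,\omega(u)$. For $s<1$ we have $|B|<1$ and $c\,\omega(s)/p(s)^2=4B/(1+B)^2$. Hence $1-R/f$ lies between $0$ and $4B/(1+B)^2$, which is the claim.
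\end{proof}

\begin{theorem}\label{explicit}
Choose $v_1,\dots,v_{2r}\in[0,1]$, at most one of them zero. Let $R$ be the interpolant of (\ref{markov}) at $s_i=1-v_i^2$, and let $\Lambda=sR(s)$. The operator $K_r$ with multiplier $b^2/(\Lambda+a^2)$ is real and symmetric, satisfies $0\le K_r\le1$, and obeys
\begin{equation}\label{blaschke}
\left|\frac{b^2}{\Lambda+a^2}-\frac{b^2}{\theta^2+a^2}\right|\le|B(\theta)|=\prod_{i=1}^{2r}\frac{|v_i-v|}{v_i+v}.
\end{equation}
If one $v_i$ is zero, the error at $v=0$ vanishes. For any $n$ and $P$, the operator $K_r$ can be applied exactly in two rounds, with each process sending $4r(1-1/P)$ planes. Apart from local FFTs, this takes $O(r)$ operations per grid point.
\end{theorem}

To prove (\ref{blaschke}), note that $\Lambda\ge0$ and $b\le a$, and that $(\Lambda+a^2)(a^2+\theta^2)\ge a^2(\sqrt\Lambda+|\theta|)^2$ by the Cauchy-Schwarz inequality. For $\theta\ne0$ the left side of (\ref{blaschke}) is therefore at most $\big|\sqrt\Lambda-|\theta|\big|/(\sqrt\Lambda+|\theta|)$, and for $\theta=0$ it is zero. Consequently, for $0\le\epsilon<1$,
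\begin{equation}\label{transfer}
\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^2\le\frac{R}{f}\le\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^2
\quad\Longrightarrow\quad\text{the multiplier error is at most }\epsilon .
\end{equation}
Lemma~\ref{interp} with $A=\infty$ gives the premise with $\epsilon=|B|$ when $v>0$. At $v=0$ the error is at most $1$, and it is zero if $s=1$ is a node. The protocol is described in the next part.

Three choices of nodes give explicit guarantees.
\begin{enumerate}
\item[(i)] If all $v_i=1$, we obtain the classical Pad\'e compact schemes \cite{lele,bernier}, with $|B|=\tan^{4r}(\theta/4)\le e^{-2r(\pi-|\theta|)}$. So $r=\lceil L/2\pi\rceil$ is accurate for the analytic profile on every grid.
\item[(ii)] Zolotarev's $M$ nodes in $[\ell,1]$ give $|B|\le2\exp(-\pi^2M/2\mu_\ell)$ for $\ell\le v\le1$. Here $\mu_\ell\le\log(4/\ell)$ is the Gr\"otzsch modulus, and $\mu_{1/\sqrt2}=\pi/2$ \cite{bt}. Taking $\ell=1/\sqrt2$ gives $|B|\le2e^{-2\pi r}$ for $|\theta|\le\pi/2$.
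\item[(iii)] For even $N$, take one node at $0$ and $2r-1$ Zolotarev nodes in $[\sin(\pi/N),1]$. With no assumption on the density,
\[
\|K-K_r\|\le2\exp\left(-\frac{\pi^2(2r-1)}{2\log(4/\sin(\pi/N))}\right).
\]
\end{enumerate}

\medskip\noindent
{\bf Data exchange:}
Fix a transverse mode with $b>0$. The function $\Lambda=\sum_jw_js/(u_j-s)$ increases from $-\infty$ to $+\infty$ between consecutive poles on the extended real line. Hence $\Lambda=-a^2$ has $r$ simple roots. One lies in each interval $(u_j,u_{j+1})$, the last lies on the arc through infinity, and none lies in $[0,1]$. Write the roots as $-(1-\lambda_j)^2/(4\lambda_j)$ with $-1<\lambda_j<1$. Partial fractions give
\begin{equation}\label{pf}
\frac{b^2}{\Lambda+a^2}=A_0+\sum_{j=1}^rA_jT_{\lambda_j},\qquad
T_\lambda=\sum_{m\ne0}\lambda^{|m|-1}e^{im\theta}=\frac{2(\cos\theta-\lambda)}{1-2\lambda\cos\theta+\lambda^2}.
\end{equation}
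The left side and each $T_\lambda$ decrease in $s$ between their poles, so $A_j>0$ for $j\ge1$. Differentiating at $s=\frac12$, where $\Lambda'/\Lambda\le4$, we get
\begin{equation}\label{amp}
\sum_{j\ge1}A_j(1-\lambda_j^2)\le\sum_{j\ge1}\frac{4A_j(1-\lambda_j^2)}{(1+\lambda_j^2)^2}=\frac{b^2\Lambda'}{(\Lambda+a^2)^2}\le\frac{\Lambda'}{4\Lambda}\le1 .
\end{equation}
The numbers $A_j$ and $\lambda_j$ are computed once, before the propagation.

On the grid $(T_\lambda\rho)_i=X_i+Y_i$, where $X$ and $Y$ are the periodic solutions of $X_{i+1}=\lambda X_i+\rho_i$ and $Y_{i-1}=\lambda Y_i+\rho_i$. Assign $1/P$ of the transverse modes to each process, called their owner. The protocol has three steps.
\begin{enumerate}
\item Process $p$ transforms its planes and runs the $2r$ recurrences of each mode across its slab, starting from zero. It sends each exit value $e_p$ to the owner of the mode.
\item The true entry values satisfy the cyclic system $X_{(p+1)n}=\lambda^nX_{pn}+e_p$, and similarly for $Y$. The owner solves these systems and returns the entry values.
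\item Each process reruns the recurrences from the true entry values, forms (\ref{pf}), and transforms back.
\end{enumerate}
In each of the two rounds a process sends $2r(1-1/P)$ planes. This completes the proof of Theorem~\ref{explicit}.

Terms with $|\lambda_j|\le q_0<1$ can be handled more cheaply by setting $X_{(p+1)n}=e_p$, and similarly for $Y$. Such a term needs one message to each neighbor, that is, two planes. This shortcut omits only kernel entries with $|m|>n$. By (\ref{amp}), it changes the operator in norm by at most
\begin{equation}\label{short}
2\sum_{|\lambda_j|\le q_0}\frac{A_j|\lambda_j|^n}{1-|\lambda_j|}\le\frac{2q_0^n}{(1-q_0)^2}.
\end{equation}

\medskip\noindent
{\bf Optimal nodes:}
We now prove Theorem~\ref{main}(a). Write $\gamma=\gamma[\varphi]$, fix $\eta\in(0,1)$, and choose $C_0$ with $\varphi\le C_0v$. With $v'=\cos(\theta'/2)$, let
\[
\mathcal G(\theta,\theta')=\log\left|\frac{v+v'}{v-v'}\right|=4\sum_l\frac{\cos(l\theta/2)\cos(l\theta'/2)}{l}\ge0 .
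\]
For nodes $v_i=\cos(\theta_i/2)$ we have $-\log|B(\theta)|=\sum_i\mathcal G(\theta,\theta_i)$. The nodes will follow the density
\[
w(\theta)=\frac1{2\pi}\sum_llc_l\cos\frac{l\theta}2=\frac1{2\pi^2}\int_{(-\pi,\pi)}\mathcal G(\theta,\theta')\,(-\varphi'')(d\theta').
\]
The two expressions agree after two integrations by parts. The first shows that $w\in L^2$, and the second, by concavity, that $w\ge0$. Parseval's identity and (\ref{abel}) give
\[
\int_0^\pi\mathcal G(\theta,\theta')\,w(\theta')\,d\theta'=\varphi(\theta),\qquad\int_0^\pi w=\gamma .
\]
For the analytic profile, $w=2\pi^{-3}\log\cot(\theta/4)$.

Divide $[0,\pi]$ into $M=\lceil(1+\eta)\gamma L\rceil$ cells of equal $w$-mass, and put a node at each interior division point. The kernel $\mathcal G(\theta,\cdot)$ decreases away from $\theta$. So on each cell other than the one containing $\theta$, it is bounded by its value at the endpoint nearer to $\theta$, and these endpoints are distinct nodes. Therefore
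\[
\sum_i\mathcal G(\theta,\theta_i)\ge\frac M\gamma\Big(\varphi(\theta)-\int_{\text{cell of }\theta}\mathcal G\,w\Big).
\]
For any $T$, the last integral is at most $T\gamma/M+\|\mathcal G\,\mathbf 1_{\mathcal G>T}\|_2\|w\|_2$. Since $\mathcal G$ has only logarithmic singularities, the integral tends to zero uniformly in $\theta$.

Let $v_*=\min(1,2\eta/C_0)$. On $v\ge v_*$ the profile is bounded below by a positive constant, so for large $L$ the sum is at least $L\varphi$ there. Add $\lceil\eta L\rceil$ nodes at $v_*$, and one more if needed to make the total even. For $v\le v_*$ they contribute at least $2\eta Lv/v_*\ge L\varphi$. We have obtained $2r_2\le(\gamma+\eta\gamma+\eta)L+3$ nodes with $|B|\le e^{-L\varphi}$ everywhere.

It remains to make nearly all recurrences short-ranged. Choose $\delta>0$ with $4\eta\arsinh(1/\delta)\ge C_0$, and put $A=1+\delta^2$. Split the measure in (\ref{markov}) at $A$, so that $f=f_1+f_2$. Let $R_2$ interpolate the part $f_2$, supported on $[A,\infty)$, at the nodes just constructed. Let $R_1$ interpolate the part $f_1$, supported on $[1,A]$, at $2r_1$ nodes $s_i=0$, where $r_1=\lceil\eta L\rceil$. For $R_1$, the product in Lemma~\ref{interp} satisfies
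\[
-\log B=4r_1\artanh y=4r_1\arsinh\frac{v\sqrt{1+\delta^2}}{\delta\sqrt{1-v^2}}\ge4r_1v\arsinh\frac1\delta\ge L\varphi .
\]
Put $R=R_1+R_2$ and $\Lambda=sR$. Then $R/f$ is a weighted average of $R_1/f_1$ and $R_2/f_2$. By (\ref{transfer}), the multiplier error is at most $e^{-L\varphi}$.

The data exchange described above applies to this $\Lambda$. Of the $r_1+r_2$ roots of $\Lambda=-a^2$, there are $r_2-1$ between consecutive poles of $R_2$. They exceed $1+\delta^2$, so they have $|\lambda_j|\le q_0=e^{-2\arsinh\delta}$. Use the shortcut for these terms and the exact exchange for the other $r_1+1$. Since $n/L\to\infty$, the bound (\ref{short}) is eventually below $e^{-L}$. As $e^{-L}\|\rho\|\le\|\rho\|_L$, condition (\ref{acc}) holds. Each process sends at most
\[
2(r_2-1)+4(r_1+1)\le(\gamma+\eta\gamma+5\eta)L+O(1)
\]
planes. Since $\eta$ is arbitrary, part (a) follows. \qed

\medskip\noindent
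{\bf Lower bound:}
We now prove Theorem~\ref{main}(b). Step 1 is the antipodal argument used for nonlinear widths \cite{dhm}. Steps 2 and 3 are related to the estimates of Hankel singular values in meromorphic approximation of Markov functions \cite{bps}.

\smallskip\noindent
\emph{Step 1: reduction to a subspace.}
By periodicity, consider the process holding planes $0,\dots,n-1$. Let $\Pi$ be the restriction to all other planes. Suppose that $\mathcal V$ is a space of densities supported in this slab, with
\begin{equation}\label{goal}
\|\Pi K\rho\|>2\|\rho\|_L\qquad\text{for all nonzero }\rho\in\mathcal V .
\end{equation}
The list of numbers sent by the process depends continuously on $\rho\in\mathcal V$. If the list is shorter than $\dim\mathcal V$, the Borsuk-Ulam theorem gives a unit vector $\rho$ such that $\rho$ and $-\rho$ produce the same list. The other processes hold zero data in both cases, so they produce the same output. That output is within $2\|\rho\|_L$ of both $\Pi K\rho$ and $-\Pi K\rho$, contradicting (\ref{goal}). Hence the process sends at least $\dim\mathcal V$ numbers.

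The operators $K$ and $\Pi$, and both norms, respect the orthogonal splitting into transverse modes. So $\mathcal V$ can be built one mode at a time. Fix $\eta\in(0,1)$. The modes with $b\ge\eta$ form a fraction $1-O(\eta)-O(1/N_z)$ of all modes, and we use only these. Note that $a$ is bounded, because the ratios of the spacings are fixed.

\smallskip\noindent
\emph{Step 2: a potential on the negative axis.}
Choose a smooth even function $\varphi_0$, with compact support in $(-\pi,\pi)$, such that $0\le\varphi_0\le\varphi$ and $\gamma[\varphi_0]\ge(1-\eta)\gamma[\varphi]$. Let $c_l$ now denote its coefficients, and let $u>0$ be its harmonic extension to the unit disk. Below, $C$ and $c$ are positive constants that may depend on $\eta$, $\varphi_0$ and the ratios of the spacings. They do not depend on $L$, the grid sizes or the mode.

For $z=e^{i\theta-t}$ with $|\theta|\le\pi$ and $t\ge0$, put
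\[
\tilde u(z)=\sum_lc_le^{-lt/2}\cos(l\theta/2).
\]
This function is continuous on the closed disk, equals $\varphi_0$ on the circle, vanishes on $[-1,0]$, and is harmonic elsewhere. It is nonnegative by the maximum principle, and hence subharmonic. Its Laplacian is carried by the points $-e^{-t}$ and equals $4\pi\nu$, where
\[
d\nu=\frac1{2\pi}\sum_l\frac l2\,(-1)^{(l-1)/2}c_le^{-lt/2}\,dt\ge0 .
\]
By (\ref{abel}), $\nu$ has total mass $\gamma[\varphi_0]/2$. Let $\mathcal G_0(z,\xi)=\log|(1-z\xi)/(z-\xi)|$ be the Green function of the disk, for real $\xi$. The Riesz decomposition $\tilde u=u-2\int\mathcal G_0\,d\nu$ gives
\begin{equation}\label{riesz}
u(z)=2\int\mathcal G_0(z,\xi)\,d\nu(\xi)\qquad(-1<z<0).
\end{equation}

\smallskip\noindent
\emph{Step 3: test functions.}
Take a compact interval $J\subset(-1,0)$ with $\nu(J)\ge(1-\eta)\gamma[\varphi_0]/2$. Let $m=\lfloor(1-\eta)L\nu(J)\rfloor$, and choose $\xi_1<\dots<\xi_m$ in $J$ with $\nu([\xi_i,\xi_{i+1}])=1/((1-\eta)L)$. The function $\mathcal G_0(\xi_j,\cdot)$ decreases away from $\xi_j$, so (\ref{riesz}) gives
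\begin{equation}\label{sep}
\sum_{i\ne j}\mathcal G_0(\xi_j,\xi_i)\le\tfrac12(1-\eta)L\,u(\xi_j).
\end{equation}
For $\alpha\in\mathbb R^m$, with maximum norm $|\alpha|$, define
\[
h(z)=\sum_{j=1}^m\frac{\alpha_j}{1-\xi_jz}\prod_{i\ne j}\frac{z-\xi_i}{1-\xi_iz}.
\]
On the closed disk $|h|\le Cm|\alpha|$. Put $\kappa=\frac\eta{10}\min_Ju$. Approximating $\varphi_0-\kappa/2$ by a cosine polynomial gives a real polynomial $U$ with $u-\kappa\le\operatorname{Re}U\le u$ on the closed disk. Let $F=e^{LU}$. Then $F>0$ on the real axis, and $|F|\le e^{L\varphi}$ on the circle.

Choose $j$ with $|\alpha_j|=|\alpha|$. By (\ref{sep}),
\[
F(\xi_j)h(\xi_j)^2\ge e^{(\eta u(\xi_j)-\kappa)L}|\alpha|^2\ge e^{9\kappa L}|\alpha|^2 .
\]
Write $h=p/Q$, where $Q=\prod_i(1-\xi_iz)$ and $\deg p<m$. The derivative of $\log(F/Q^2)$ on $J$ is at most $CL$ in modulus. Hence $\xi_j$ lies in an interval $J'\subset J$ of length at least $c$ on which $F/Q^2$ varies by at most a factor $e^{\kappa L}$. Expansion in Legendre polynomials gives $\max_{J'}p^2\le m^2|J'|^{-1}\int_{J'}p^2$. Therefore, for large $L$,
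\begin{equation}\label{big}
\int_JFh^2\,d\xi\ge e^{7\kappa L}|\alpha|^2 .
\end{equation}

There is a fixed $\varrho>1$ such that $h$ and $Fh$ are analytic and bounded by $e^{CL}|\alpha|$ on $|z|\le\varrho^2$. Let $\mathsf f$ and $\mathsf g$ consist of the terms of degree less than $n/4$ in the Taylor series of $Fh$ and $h$, respectively. The moduli of their coefficients sum to at most $e^{CL}|\alpha|$. Since $n/L\to\infty$, the truncation errors on $|z|\le\varrho$ are eventually below $e^{-TL}|\alpha|$ for every fixed $T$.

We also need a bound near $z=-1$. There $U(-1)\le\varphi_0(\pi)=0$. Each factor $(z-\xi_i)/(1-\xi_iz)$ has modulus one at $-1$ and a uniformly bounded derivative nearby. So on a fixed neighborhood of $-1$, for large $L$,
\begin{equation}\label{near}
|\mathsf f|\le2e^{2\kappa L}|\alpha|,\qquad|\mathsf g|\le2e^{\kappa L}|\alpha| .
\end{equation}

\smallskip\noindent
\emph{Step 4: coupling across the two faces.}
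Write the integral over $[-\pi,\pi]$ as the integral over the real line minus two tails, and turn the tails onto the rays $\pm\pi+it$. For $j\ge1$ this gives
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{b^2e^{ij\theta}}{\theta^2+a^2}\,d\theta=\frac{b^2}{2a}e^{-aj}-\int\xi^j\,d\tau(\xi),\qquad
\xi=-e^{-t},\quad d\tau=\frac{2b^2t\,dt}{(\pi^2+a^2-t^2)^2+4\pi^2t^2},
\]
with $t>0$. The density of $\tau$ on $J$ is at least $c$, and $\int d\tau/(1-|\xi|)\le C$.

Identify a vector $(\rho_i)_{i=0}^{N-1}$ with the polynomial $\rho(z)=\sum_i\rho_iz^i$. Let $\rho$ be supported in the slab and $\sigma$ outside it. Impose the two linear conditions $\rho(e^a)=\rho(e^{-a})=0$, which remove the contribution of the term $e^{-aj}$. Summing the kernel over periods gives
\begin{equation}\label{form}
\langle\sigma,K\rho\rangle=-\int\frac{\sigma(\xi)\rho(1/\xi)+\xi^N\sigma(1/\xi)\rho(\xi)}{1-\xi^N}\,d\tau(\xi).
\end{equation}
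Take a nonzero $\alpha=(\alpha^1,\alpha^2)\in\mathbb R^{2m}$. Form $h_i,\mathsf f_i,\mathsf g_i$ from $\alpha^i$ as in Step 3, and set
\[
\rho(z)=z^{n-1}\mathsf f_1(1/z)+\mathsf f_2(z),\qquad\sigma(z)=z^n\mathsf g_1(z)+z^{N-1}\mathsf g_2(1/z).
\]
We restrict $\alpha$ to the subspace, of dimension at least $2m-2$, on which the two conditions hold.

The numerator in (\ref{form}) equals $\xi\,[\mathsf f_1(\xi)\mathsf g_1(\xi)+\mathsf f_2(\xi)\mathsf g_2(\xi)]$ plus six cross terms. Each cross term is a positive power of $\xi$ times some $\mathsf f_i(\xi^{\pm1})\mathsf g_j(\xi^{\pm1})$. Since $N\ge2n$, it is a polynomial containing only powers of degree at least $n/2$. For $\xi$ in a fixed interval adjoining $-1$, the cross terms are $O(e^{3\kappa L})|\alpha|^2$ by (\ref{near}). On the rest of $(-1,0)$ they are at most $e^{CL-cn}|\alpha|^2$.

Up to negligible truncation errors, the two main terms contribute
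\[
\int\frac{|\xi|\,F\,(h_1^2+h_2^2)}{1-\xi^N}\,d\tau\ge c\,e^{7\kappa L}|\alpha|^2 .
\]
Here we used (\ref{big}) and the fact that the integrand is nonnegative. Thus $\langle\sigma,K\rho\rangle\ge c\,e^{7\kappa L}|\alpha|^2$ for large $L$. In particular, the map $\alpha\mapsto\rho$ is injective. On the other hand,
\[
\|\sigma\|\le Cm|\alpha|,\qquad\|\rho\|_L\le\max_\theta e^{-L\varphi(\theta)}|\rho(e^{i\theta})|\le Cm|\alpha| .
\]
Since $m=O(L)$ and $\|\Pi K\rho\|\ge\langle\sigma,K\rho\rangle/\|\sigma\|$, inequality (\ref{goal}) holds for large $L$.

Each mode with $b\ge\eta$ therefore contributes at least $2m-2\ge(1-\eta)^3\gamma[\varphi]L-4$ dimensions to $\mathcal V$. Summing over these modes and letting $\eta\to0$ proves part (b). \qed

\medskip\noindent
{\bf Spherical cutoff:}
To suppress periodic images, the three-dimensional programs \cite{kumar} cut the interaction off at a radius $R_c$, following Ref.~\cite{ronen}. Their operator $D_c$ has the multiplier
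\[
V(\mathbf k)[1-\Theta(kR_c)],\qquad\Theta(t)=3(\sin t-t\cos t)/t^3 .
\]
On the condensate, $D_c-D$ can be supplied by a number of Fourier modes that does not depend on the grid spacing. This is an Ewald-type device, in the spirit of Ref.~\cite{mt}.

Assume that all sides of the box are at least $2R_c$. Let $0<\delta<R_c$, and let $\Omega$ be a region of diameter less than $R_c-\delta$. Let $\chi\ge0$ be the radial window of unit integral proportional to $I_0(\beta\sqrt{1-|\mathbf x|^2/\delta^2})$ on $|\mathbf x|\le\delta$. Its transform is $\hat\chi(k)=\Theta(\sqrt{k^2\delta^2-\beta^2})/\Theta(i\beta)$ \cite{lewitt}. Let $E$ have the multiplier $-V\Theta(kR_c)\hat\chi$ for $k\le\beta/\delta$, and zero otherwise. Then $D_c-D-E=E_1+E_2$, where
\begin{equation}\label{cut}
\|E_1\|\le\frac{8\pi}{3\,\Theta(i\beta)},\qquad
|E_2\rho(\mathbf x)|\le135\,\frac\delta{R_c}\,\sup_{\text{box}\setminus\Omega}|\rho|\quad(\mathbf x\in\Omega).
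\end{equation}
In the supremum, $\rho$ denotes the trigonometric interpolant of the density.

To see this, let $E_1$ consist of the discarded modes $k>\beta/\delta$. Its bound follows from $|V|\le8\pi/3$ and $|\Theta|\le1$ on the real axis. The operator $E_2$ is then the periodic convolution with $\chi*W-W$, where $W$ is the dipolar kernel restricted to $|\mathbf x|>R_c$. That kernel is harmonic, so by the mean value property $\chi*W-W$ vanishes outside the shell $R_c-\delta\le|\mathbf x|\le R_c+\delta$. No two points of $\Omega$ are coupled by this shell or by its periodic images. The shell has volume at most $\frac{32\pi}{3}R_c^2\delta$, and on it $|\chi*W-W|\le4/R_c^3$. This proves (\ref{cut}).

Applying $E$ takes one global sum of the low Fourier coefficients. For a cubic box with $R_c$ equal to half a side, $\delta=R_c/4$ and $\beta=30$, one has $1/\Theta(i\beta)<6\times10^{-11}$. There are then about $2.3\times10^5$ coefficients.

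\medskip\noindent
{\bf Complete time step:}
The Crank-Nicolson sweeps along $y$ and $z$ are local. The sweep along $x$ is $(1+S)^{-1}(1-S)=2(1+S)^{-1}-1$, with a tridiagonal matrix $S$ that is the same for all lines. We use the partition method \cite{wang,diez}. Each process solves with its diagonal block and sends the first and last entries of the result to the owner of the line. The owner solves the reduced system and returns the two solution values adjacent to each slab. The diagonal blocks are invertible because $S$ is a positive or an imaginary multiple of a positive definite matrix. This is exact, and costs $8(1-1/P)$ planes in real time and half of that in imaginary time.

Let $\tilde D$ be $4\pi(K_r-\frac13)$, with $E$ added when the cutoff is used. The potential $\tilde D|\psi|^2$ is real, so real-time propagation still conserves the norm exactly. Let $\psi^j$ and $\tilde\psi^j$ be the original and the new solutions after $j$ real-time steps of size $\Delta t$, starting from the same data. Suppose both are bounded pointwise by $M$. Let $\varepsilon=\max_j\|\psi^j\,(D-\tilde D)|\psi^j|^2\|$, with $D_c$ in place of $D$ if the cutoff is used. This quantity involves only the original solution, and it is estimated by (\ref{blaschke}) and (\ref{cut}).

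The sweeps are unitary, and $|e^{ix}-e^{iy}|\le|x-y|$. With $\Gamma=|g|+|g_{\rm dd}|\,\|\tilde D\|$, the errors $d_j=\|\psi^j-\tilde\psi^j\|$ therefore satisfy $d_{j+1}\le(1+2\Gamma M^2\Delta t)d_j+|g_{\rm dd}|\varepsilon\Delta t$. Hence, at time $t=j\Delta t$,
\[
d_j\le|g_{\rm dd}|\,\varepsilon\,t\,e^{2\Gamma M^2t}.
\]

\medskip\noindent
{\bf Communication counts:}
We count the scheme of Ref.~\cite{loncar} as described there, with one pair of transposes for the FFT of the real density and one pair for the sweep of the complex wave function. This gives $6n(1-1/P)$ planes per real-time step. Theorem~\ref{explicit} and the partition method give $(4r+8)(1-1/P)$ planes. Table~\ref{tab} compares the two on the $480\times480\times500$ benchmark grid. With nodes (ii) and $r=4$, the multiplier error is below $2.5\times10^{-11}$ for $|\theta|\le\pi/2$. With nodes (iii) and $r=16$, it is below $10^{-10}$ for all $\theta$ on the grid.

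\begin{table}[!ht]
\caption{Data sent by one process in one real-time step, in units of $(1-1/P)$ planes. The entries are calculated from the formulas in the text. The correction for the cutoff, with the parameters given above, adds about 2 to either new scheme.}
\label{tab}
\centering
\begin{tabular}{lccccc}
\hline
& $P=4$ & $P=8$ & $P=16$ & $P=24$ & $P=32$\\
\hline
Transposes \cite{loncar} & 720 & 360 & 180 & 120 & 90\\
Resolved densities, $r=4$ & 24 & 24 & 24 & 24 & 24\\
Arbitrary densities, $r=16$ & 72 & 72 & 72 & 72 & 72\\
\hline
Reduction factor, $r=4$ & 30 & 15 & 7.5 & 5 & 3.75\\
Same, with cutoff (approx.) & 28 & 14 & 6.9 & 4.6 & 3.5\\
\hline
\end{tabular}
\end{table}

\medskip\noindent
{\em Additional comments, restrictions, and unusual features:}
The algorithms have not been implemented, and no wall-clock speedup is claimed. All results assume exact arithmetic. The stable computation of interpolants such as $R$ is discussed in Ref.~\cite{bbl}.

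Theorem~\ref{explicit} holds on every grid, while Theorem~\ref{main} is asymptotic and requires thick slabs. For the analytic profile, this means slabs much thicker than the width $d$ of analyticity. The optimal amount of data then corresponds to a layer of physical thickness $8Gd/\pi^2\approx0.74\,d$.

The lower bound concerns the operator without cutoff, the slab layout, and criterion (\ref{acc}), which assumes resolution only along $x$. Other layouts, or additional decay in $k_y$ and $k_z$, may allow less communication.

\end{document}
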